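\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\x}{{\sf x}}
\newcommand{\vcover}{\mbox{\sf v-cover}}
\newcommand{\ecover}{\mbox{\sf e-cover}}
\newcommand{\xcover}{\mbox{\sf x-cover}}
\newcommand{\vpack}{\mbox{\sf v-pack}}
\newcommand{\epack}{\mbox{\sf e-pack}}
\newcommand{\xpack}{\mbox{\sf x-pack}}
\newcommand{\price}{\mbox{\sf price}}
\newcommand{\tp}{{\sf top}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\title{The dependence on $r$ in covering and packing\\ minor models of $\theta_r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $\theta_r$ consist of two vertices joined by $r$ parallel edges. Chatzidimitriou, Raymond, Sau, and Thilikos proved that minor models of $\theta_r$ have the vertex and the edge Erdős–Pósa property with gap $c_r\cdot k\log k$, for an unspecified constant $c_r$. We prove that both gaps are
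\[
O\big(rk\,(\log k+\log^2 r\,\log\log 2r)\big),
\]
and that both are $\Omega(rk\log k)$ for $k\geq k_0$, where all constants are absolute. Hence the gaps are $\Theta(rk\log k)$, optimally in both parameters, once $k$ exceeds a quasi-polynomial in $r$. For smaller $k\geq k_0$ they are determined up to a factor polylogarithmic in $r$. In the edge case, the earlier bounds with polynomial dependence on $r$ were at least quadratic in both parameters.
\end{abstract}

\section{Introduction}

Graphs are finite and may have parallel edges. They have no loops, except for one auxiliary graph defined in Section~\ref{sec:dec}. Logarithms are binary, and the constants hidden in $O$, $\Omega$, and $\Theta$ are absolute; in particular, they do not depend on $r$. Throughout, $r\geq2$, and a \emph{model} is a minimal subgraph that has $\theta_r$ as a minor.

\paragraph{Packings and coverings.}
Write $\vpack(G)$ and $\epack(G)$ for the largest number of vertex-disjoint and of edge-disjoint models in $G$. Write $\vcover(G)$ and $\ecover(G)$ for the least size of a set of vertices and of a set of edges meeting all models. For $\x\in\{{\sf v},{\sf e}\}$, the \emph{gap} is
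\[
f_{\x}(r,k)=\sup\{\xcover(G)\mid \xpack(G)\leq k\}.
\]
For $r=2$ the models are the cycles, and the gap is $\Theta(k\log k)$ by the theorem of Erdős and Pósa~\cite{EP}. For each fixed $r$, Fiorini, Joret, and Sau~\cite{FJS} showed that $f_{\sf v}(r,k)\leq c_r k\log(k+1)$. The main theorem of Chatzidimitriou, Raymond, Sau, and Thilikos~\cite{CRST} gives such a bound for $f_{\sf v}$ and $f_{\sf e}$ at once. The vertex statement was later extended to all planar minors by Cames van Batenburg, Huynh, Joret, and Raymond~\cite{CHJR}. The edge statement has no such extension~\cite{BHJ}.

\paragraph{The dependence on $r$.}
The constant $c_r$ of~\cite{CRST} comes from counting equivalence classes of boundaried graphs and is not estimated there. The constant of~\cite{CHJR} is not estimated either, and finding good bounds on it is posed there as an open problem. Bounds that are polynomial in $r$ have been obtained at the expense of the dependence on $k$. For vertices, the proof of Fomin, Lokshtanov, Misra, Philip, and Saurabh~\cite{FLMPS} gives $O(k^2r^2)$, and the work of Chekuri and Chuzhoy~\cite{CC} gives $O(kr^2\operatorname{polylog}kr)$. For edges, Raymond, Sau, and Thilikos~\cite{RST} proved the bounds $O(k^2r^3\operatorname{polylog}kr)$ and $O(k^4r^2\operatorname{polylog}kr)$.

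\paragraph{Our results.}
Put $g(r)=\log^2r\cdot\log\log 2r$.

\begin{theorem}\label{t:main}
For all $r\geq2$, $k\geq1$, and $\x\in\{{\sf v},{\sf e}\}$,
\[
f_{\x}(r,k)=O\big(rk\,(\log k+g(r))\big).
\]
\end{theorem}

\begin{theorem}\label{t:lower}
There is an absolute constant $k_0$ such that $f_{\x}(r,k)=\Omega(rk\log k)$ for all $r\geq2$, $k\geq k_0$, and $\x\in\{{\sf v},{\sf e}\}$.
\end{theorem}

\begin{corollary}\label{c:tight}
If $k\geq\max\{k_0,2^{g(r)}\}$, then $f_{\sf v}(r,k)$ and $f_{\sf e}(r,k)$ are $\Theta(rk\log k)$.
\end{corollary}

Thus the coefficient of $k\log k$ is linear in $r$. This differs from the case of vertex-disjoint cycles of length at least $\ell$, where the gap is $\Theta(k\ell+k\log k)$~\cite{MNSW}. We expect Corollary~\ref{c:tight} to hold for all $k\geq k_0$, but we do not prove this.

Theorem~\ref{t:main} and Proposition~\ref{p:tw} below also show that a graph without $k$ vertex-disjoint models has treewidth $O(rk(\log k+g(r)))$. The bound in~\cite{CRSTgirth} is $2^{6r}k\log(k+1)$.

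\paragraph{Our techniques.}
As in~\cite{CRST}, we make progress by removing one model at a time. Instead of shrinking the graph by protrusion replacement until it has a model with few edges, we look for a model of small \emph{price}. Such a model may be large, but a few deletions make all of it useless for other models.

Starting from a minimum edge cover, we cut the graph into \emph{cells}. They are arranged so that a path which is expensive to remove passes through a block with a proportionally large bond. The first step of this construction is a well-linked decomposition in the manner of Chekuri, Khanna, and Shepherd~\cite{CKS}. In the graph of cells we find two shallow trees joined by many edges. This is a variant of the ball packing of Kühn and Osthus~\cite{KO}, used for edge Erdős–Pósa problems in~\cite{CJU}, combined with region growing~\cite{LR}. If the paths between the two roots are cheap, then $r$ of them form a cheap model. If they are expensive, we take fewer of them and make up for this with the bonds that they pass through. This trade-off is what yields a linear dependence on $r$.

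\paragraph{Organization of the paper.}
Section~\ref{sec:prel} collects facts on bonds and defines prices. Section~\ref{sec:dec} constructs the cells, and Section~\ref{sec:cheap} uses them to find cheap models. Theorems~\ref{t:main} and~\ref{t:lower} are proved in Sections~\ref{sec:ep} and~\ref{sec:lower}. Section~\ref{sec:concl} discusses what remains open.

\section{Preliminaries}\label{sec:prel}

\subsection{Basic definitions}

A graph is \emph{free} if it has no model. An \emph{edge cover} or \emph{vertex cover} is a set of edges or vertices whose deletion leaves a free graph. A vertex set is \emph{connected} if it induces a connected subgraph. A family of sets is \emph{laminar} if any two members are disjoint or nested.

\paragraph{Blocks and bonds.}
A \emph{block} is a maximal connected subgraph with at least one edge and no cut vertex. A \emph{bond} of a connected graph is the set of edges between two connected sets, its \emph{sides}, that partition the vertices. Each bond is a bond of a single block. For a block $B$, let $h(B)$ be the largest size of a bond of $B$; equivalently, it is the largest $p$ such that $\theta_p$ is a minor of $B$. A model consists of two disjoint trees and $r$ edges between them, and it has no cut vertex. So a graph is free if and only if $h(B)<r$ for all its blocks $B$.

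Let $B$ be a block of a connected graph $U$. For $v\in V(B)$, let $X_B(v)$ be the vertex set of the component of $U-E(B)$ containing $v$. These sets partition $V(U)$. If $Y$ is a side of a bond of $B$, then $\bigcup_{v\in Y}X_B(v)$ is a side of the same bond in $U$.

If $U$ has a root $\rho$, then $\tp(B)$ is the vertex of $B$ nearest to $\rho$, and the \emph{shadow} of $B$ is $D_B=V(U)\setminus X_B(\tp(B))$. It is the component of $U-\tp(B)$ that contains $B-\tp(B)$, and it determines $B$. The shadows form a laminar family, and $\tp(B)\in D_{B'}$ implies $D_B\subsetneq D_{B'}$. As $D_B$ has only one neighbour, every path of $U$ that meets $D_B$ has an end in $D_B$.

We use $st$-orderings~\cite{LEC}: the vertices of a block can be ordered, with any two prescribed distinct vertices first and last, so that all initial and all final segments are connected. The argument for the next lemma appears in~\cite{Duarte}.

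\begin{lemma}\label{l:rooted}
Any two distinct vertices $a,b$ of a block $B$ are separated by a bond of $B$ of size at least $h(B)/2$.
\end{lemma}

\begin{proof}
Let $X,Y$ be the sides of a largest bond. We may assume that $a,b\in X$. Contracting $Y$ to a vertex $y$ gives a graph without cut vertices, so there are paths from $a$ and from $b$ to $y$ that share only $y$. Extend these paths, without $y$, to a partition of $X$ into two connected sets. Both are adjacent to $Y$. Add $Y$ to the one that sends fewer edges to it.
\end{proof}

Bodlaender, van Leeuwen, Tan, and Thilikos~\cite{BLTT} proved that graphs without a $K_{2,r}$ minor have treewidth at most $2r-2$. This implies the following.

\begin{proposition}\label{p:tw}
Every free graph has treewidth at most $2r-2$.
\end{proposition}

\subsection{Prices}

The \emph{price} of a set $E'\subseteq E(G)$ is the least $p$ for which there are a set $Z$ of at most $p$ edges and a set $Y$ of at most $p$ vertices such that
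\begin{itemize}
\item no model in $G-Z$ contains an edge of $E'$, and
\item no model in $G-Y$ contains an end of an edge of $E'$.
\end{itemize}
The price of a subgraph is that of its edge set. Prices are monotone and subadditive, and a single edge has price at most $2$. For $F\subseteq E(G)$ and $D\subseteq V(G)$, let $t_F(D)$ be the number of ends of edges of $F$ in $D$, counted with multiplicity.

\begin{lemma}\label{l:price}
Let $F$ be an edge cover of $G$, and let $D$ be a vertex set that has at most one neighbour outside $D$ in $G-F$. Then the set of all edges of $G$ with an end in $D$ has price at most $2t_F(D)+1$.
\end{lemma}

\begin{proof}
Let $c$ be the neighbour, if there is one, and let $Z$ consist of the edges of $F$ with an end in $D$. A model in $G-Z$ that meets $D$ lies inside $D\cup\{c\}$, since it has no cut vertex. It therefore avoids $F$, which is impossible. For $Y$ take $c$ and the ends of the edges of $Z$.
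\end{proof}

\section{The decomposition}\label{sec:dec}

In this section and the next, $G$ is a fixed graph with $m=\ecover(G)\geq1$. We put $\beta=160\ln(1+400r^2)$, so that $\beta=O(\log r)$. We enlarge a minimum edge cover twice, to sets $F_1\subseteq F_2$, and we write $t_i$ for $t_{F_i}$.

\begin{lemma}\label{l:units}
There is an edge cover $F_1$ with $|F_1|\leq2m$, and a root in each component of $G-F_1$, such that $t_1(D_B)\leq\beta h(B)$ for every block $B$ of $G-F_1$.
\end{lemma}

\begin{proof}
Let $x_0=400r^2$, $\Lambda=\ln(1+x_0)$, and $\alpha=1/(40\Lambda)=4/\beta$. Note that $r\leq\alpha x_0$. For $x\geq1$ put
\[
\psi(x)=\frac1\Lambda\ln\frac{x(1+x_0)}{x+x_0},\qquad \varphi(x)=x(1+\psi(x)),
\]
and put $\varphi(0)=0$. The function $\psi$ is increasing with values in $[0,1]$. Among the supersets of a minimum edge cover, choose $F_1$ to minimize the sum of $\varphi(t_1(U))$ over the components $U$ of $G-F_1$. Then $2|F_1|\leq\sum_U\varphi(t_1(U))\leq4m$.

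We claim that every bond of a component $U$, with sides $S$ and $S'$, has size at least $\alpha\min\{t_1(S),t_1(S')\}$. Suppose that it has size $e<\alpha x_1$, where $x_1=t_1(S)\leq x_2=t_1(S')$. Since $U$ is free, $e<r$, and so $e<\alpha\min\{x_1,x_0\}\leq x_1/2$. Adding the bond to $F_1$ lowers the sum by
\begin{align*}
\varphi(x_1+x_2)-\varphi(x_1+e)-\varphi(x_2+e)
&\geq x_1\big(\psi(2x_1)-\psi(3x_1/2)\big)-4e\\
&=\frac{x_1}{\Lambda}\ln\Big(1+\frac{x_0}{6x_1+3x_0}\Big)-4e\\
&\geq\frac{\min\{x_1,x_0\}}{10\Lambda}-4e>0,
\end{align*}
where we used $\ln(1+u)\geq u/(1+u)$. This contradiction proves the claim.

Fix $U$ and let $T=t_1(U)$. If some set $X_B(v)$ has $t_1(X_B(v))>T/2$, choose an inclusion-minimal such set $X^*=X_{B^*}(\rho)$ and take $\rho$ as the root. Otherwise take any root. Then $t_1(X_B(v))\leq T/2$ whenever $v\neq\tp(B)$. Indeed, a counterexample would be a connected set that meets $X^*$ and avoids $\rho$, hence a proper subset of $X^*$.

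Now let $B$ be a block of $U$. If $t_1(X_B(\tp(B)))\geq T/4$, the claim applied to the side $D_B$ gives $h(B)\geq\alpha t_1(D_B)/4$. Otherwise $t_1(X_B(v))\leq T/2$ for all $v\in V(B)$. Then some initial segment $Y$ of an $st$-ordering of $B$ satisfies $T/4\leq\sum_{v\in Y}t_1(X_B(v))\leq3T/4$, and the claim gives $h(B)\geq\alpha T/4$.
\end{proof}

We fix $F_1$ and these roots. Unless another graph is named, blocks and shadows now refer to $G-F_1$, and $B(f)$ is the block containing the edge $f$. The next lemma is the main result of this section.

\begin{lemma}\label{l:cells}
There are a set $F_2\supseteq F_1$ with $|F_2|\leq6m$ and a partition of $V(G)$ into \emph{cells}, each connected in $G-F_2$, with the properties below. Some one-vertex cells are designated as \emph{hubs}, and an edge of $G-F_2$ with both ends in one cell is called \emph{inner}.
\begin{enumerate}[(a)]
\item Every cell $C$ that is not a hub has $t_2(C)<6r$. In $G-F_2$, it either has no outside neighbour, or has exactly one, which is a hub joined to $C$ by more than $t_2(C)/2$ edges. In the second case we call $C$ \emph{attached}. No two hubs are adjacent in $G-F_2$.
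\item Every inner edge $f$ has an associated set $D(f)$ containing an end of $f$. In $G-F_2$, this set is either the cell $C$ of $f$ or a component of $C$ minus one vertex, and it has at most one outside neighbour. The sets $D(f)$ form a laminar family.
\item We have $D(f)\subseteq D_{B(f)}$, and the \emph{weight} $w(f)=t_2(D(f))$ is less than $6h(B(f))$.
\item For every block $B$ we have $t_2(D_B)\leq3t_1(D_B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with $F=F_1$, write $t$ for $t_F$, and treat each component $U$ of $G-F_1$ separately. Let $\rho$ be its root, and start with $W=U$. A \emph{branch} is a side $S$ of a bond of $W$ with $\rho\notin S$, and $\partial(S)$ is the size of this bond. The branch is \emph{loose} if $\partial(S)\leq t(S)/2$. As long as there is a loose branch, take an inclusion-minimal one $S$, call it a \emph{part}, add its bond to $F$, and replace $W$ by $W-S$. When there is no loose branch, $V(W)$ is the \emph{last part}. Let $F_2$ be the final set $F$.

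\smallskip\noindent\emph{Counting.}
Each removal lowers $t(V(W))$ by $t(S)-\partial(S)\geq\partial(S)$. Hence at most $t_1(U)$ edges of $U$ are added, and $|F_2|\leq3|F_1|\leq6m$.

For (d), note that
\begin{equation}\label{e:top}
\text{a branch containing $\tp(B)$ contains $D_B\cap V(W)$,}
\end{equation}
because its complement in $W$ is connected and contains $\rho$. So an added edge can have an end in $D_B$ only when the removed part lies inside $D_B$. Such a removal lowers $t(D_B\cap V(W))$ by at least $\partial(S)$. Thus at most $t_1(D_B)$ added edges have an end in $D_B$, which gives (d).

\smallskip\noindent\emph{The cells.}
Fix a part $S$, and let $W$ and $t$ be as they were when $S$ was selected. Obtain $\hat S$ from $W$ by contracting $W-S$ to a vertex $z$. If $S$ is the last part, add instead a new vertex $z$ adjacent to $\rho$ only. Root $\hat S$ at $z$. Since $S$ is connected, $z$ lies in a single block $B_0$ of $\hat S$, whose shadow is $S$. For an edge $f$ of $W[S]$, let $D(f)$ be the shadow in $\hat S$ of the block of $\hat S$ containing $f$.

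Let $D$ be the shadow of a block $B'\neq B_0$ of $\hat S$. It is a branch properly contained in $S$, so it is not loose. Its bond consists of the edges from $\tp(B')$ to $D$, and $t_2(D)=t(D)$. Therefore
\begin{equation}\label{e:pend}
t_2(D)<2\partial(D)\leq2h(B')<2r.
\end{equation}
In particular, $w(f)<2h(B(f))$ for the edges $f$ of $B'$.

If $V(B_0)=\{z,c\}$, we make $\{c\}$ a hub and make each component of $W[S]-c$ a cell. These components are shadows in $\hat S$, so they satisfy (a) by \eqref{e:pend}.

Otherwise $B_0$ has at least three vertices, and $S$ is not the last part. We make $S$ a cell. Take an $st$-ordering $v_1,\dots,v_n=z$ of $B_0$. Both $\{v_1,\dots,v_{n-2}\}$ and $\{v_{n-1}\}$ are sides of bonds of $B_0$. They give a partition of $S$ into two branches whose bonds lie in $B_0$. Neither is loose, so one of these bonds has more than $t(S)/4$ edges. All edges of $B_0$ lie in a single block of $W$, because a cycle through $z$ extends through the connected graph $W-S$. Hence every edge $f$ of $B_0-z$ satisfies
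\[
w(f)=t_2(S)=t(S)+\partial(S)\leq\tfrac32t(S)<6h(B(f))<6r.
\]
This proves (a), (b), and the inequality in (c).

Finally, let $f$ be inner and $B=B(f)$. The set $D(f)$ is a branch, and the block of $W$ containing $f$ has a vertex outside $D(f)$. As that block is a subgraph of $B$, \eqref{e:top} shows that $\tp(B)\notin D(f)$. Since $D(f)$ is connected and contains an end of $f$, it lies in $D_B$.
\end{proof}

\paragraph{The graph of cells.}
For each attached cell $C$, \emph{select} $\lceil t_2(C)/2\rceil$ of the edges of $G-F_2$ between $C$ and its hub. Let $H$ be the graph whose vertices are the cells and whose edges are the edges of $F_2$ and the selected edges. It has at most $3|F_2|\leq18m$ edges. It may have loops, but not at hubs, and every vertex other than a hub has degree less than $9r$. A subgraph of $H$ is \emph{coherent} if it is connected and remains so when any one hub is deleted.

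\begin{lemma}\label{l:transfer}
Let $E'\subseteq E(H)$, and suppose that every coherent subgraph of $H-E'$ has at most $b$ edges. Then there is $Z_0\subseteq E(G)$ with $|Z_0|\leq2|E'|$ such that $\ecover(K)\leq b$ for every block $K$ of $G-Z_0$.
\end{lemma}

\begin{proof}
Put $E'\cap F_2$ into $Z_0$. For each attached cell $C$ all of whose selected edges are in $E'$, also put in the edges of $F_2$ with an end in $C$. Then $|Z_0|\leq2|E'|$.

Let $K$ be a block of $G-Z_0$. We may assume that it has an edge of $F_2$. Suppose that $K$ has an edge outside $F_2$ between an attached cell $C$ and its hub $c$. Then some selected edge of $C$ is not in $E'$, as otherwise $K$ would lie inside $C\cup\{c\}$ and avoid $F_2$. Take one such selected edge for each such $C$, together with $E(K)\cap F_2$ and the cells met by $K$. This subgraph of $H-E'$ is coherent, because $K$ has no cut vertex. Thus $E(K)\cap F_2$ is an edge cover of $K$ of size at most $b$.
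\end{proof}

\section{From cells to a cheap model}\label{sec:cheap}

An \emph{$(R,N)$-pair} consists of two vertex-disjoint rooted subtrees of $H$, each of depth at most $R$, with at least $N$ edges of $H$ between them. We always take $R\geq1$.

\subsection{Finding a pair}

A \emph{splitting} of a subgraph $H'$ of $H$ is a family of edge-disjoint subgraphs of $H'$, called \emph{pieces}, such that each coherent subgraph of $H'$ with an edge lies in a piece.

\begin{lemma}\label{l:pair}
Let $H'$ be a subgraph of $H$ with at most $\mu_0$ edges, where $\mu_0\geq4$. Let $N\geq9r$ and $J=\lceil\log\log\mu_0\rceil$. Then one of the following holds.
\begin{itemize}
\item There is an $(R,N)$-pair with $R=O(\log\mu_0+J\log N)$.
\item After deleting at most $|E(H')|/200$ edges, $H'$ has a splitting whose pieces have $O(NJ^3)$ edges each.
\end{itemize}
\end{lemma}

\begin{proof}
We first describe one round. Consider a subgraph with $\mu\geq N$ edges and no isolated vertices, let $0<\delta\leq1$, and put $R_0=1+\log(2\mu)/\delta$. Assuming that there is no $(3R_0+1,N)$-pair, we delete at most $6\delta\mu$ edges and split the rest into pieces with at most $4\sqrt{\mu N/\delta^3}$ edges.

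The \emph{volume} of a vertex set is its degree sum in this subgraph. Let $\Delta=2\sqrt{\mu N/\delta}$. Each vertex of degree at least $\Delta$ is a hub, and we make it a \emph{big cluster} on its own. Further clusters are grown one after another, each from a vertex not yet in a cluster. If the number of edges from the current set to the other unclustered vertices is at most $\delta$ times its volume, the set becomes a \emph{small cluster}. Otherwise we add its unclustered neighbours one by one and repeat, but we stop and declare a \emph{big cluster} as soon as the volume reaches $\Delta$.

Each completed layer multiplies the volume by more than $1+\delta$, so every cluster has a spanning tree of depth at most $R_0$. Small clusters have volume less than $\Delta$, and grown big clusters have volume less than $2\Delta$. The number $q$ of big clusters is at most $2\mu/\Delta$, so $q^2N\leq\delta\mu$. We delete the following edges.
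\begin{enumerate}
\item The edges between small clusters. By the stopping rule there are at most $2\delta\mu$.
\item The edges between big clusters. There are at most $q^2N$.
\item The edges between a big cluster $P$ and a small cluster that is also adjacent to another big cluster $P'$. The union of $P'$ with all small clusters adjacent to both $P$ and $P'$ has a spanning tree of depth at most $3R_0+1$. It therefore sends fewer than $N$ edges to $P$. In total there are at most $q^2N$ such edges.
\item For a small cluster adjacent to exactly one big cluster, the edges between the two, if their number is at most $\delta$ times the volume of the small one. There are at most $2\delta\mu$ such edges.
\end{enumerate}
Each remaining component is a small cluster, or a big cluster $P$ together with small clusters that are now adjacent only to $P$. If $P$ is a hub of degree at least $\Delta$, then $P$ forms one piece with each of these small clusters. Every other component is a single piece. If $P$ was grown, its small clusters have total volume less than $2\Delta/\delta$ because of step~4. So every piece has at most $2\Delta/\delta=4\sqrt{\mu N/\delta^3}$ edges, and the pieces form a splitting.

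Now let $\delta_j=(2^{-j}+1/J)/4000$ and $N'=16N(4000J)^3$. For $j=0,\dots,J-1$, apply a round with $\delta_j$ to every current piece with more than $N'$ edges, starting from $H'$. A piece with $\mu$ edges is replaced by pieces with at most $\sqrt{\mu N'}$ edges. By induction, the pieces have at most $N'\mu_0^{2^{-j}}$ edges before round $j$, and at most $2N'$ edges at the end. The fraction of edges deleted is at most $6\sum_j\delta_j<1/200$. In round $j$,
\[
R_0=O\big((2^{-j}\log\mu_0+\log N')/\delta_j\big)=O(\log\mu_0+J\log N),
\]
since $J\log J=O(\log\mu_0)$. So if some round cannot be carried out, the first outcome holds.
\end{proof}

\subsection{Turning a pair into a model}

Fix an $(R,N)$-pair, and let $\cE$ be the set of edges of $H$ between its trees. Replace each cell in the two trees by a spanning tree made of inner edges. This gives disjoint trees $T_1,T_2$ in $G$. Root them at vertices $\rho_1,\rho_2$ of the root cells. For $e\in\cE$, let $P_e$ be the path from $\rho_1$ to $\rho_2$ in $T_1\cup T_2+e$. It consists of at most $2R+1$ edges of $H$ and at most $2R+2$ \emph{steps}, which are paths of inner edges, possibly of length zero.

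For $\cE'\subseteq\cE$ and $y\geq1$, let $L(\cE',y)$ be the set of inner edges of weight at least $y$ on the paths $P_e$ with $e\in\cE'$. We have
\begin{equation}\label{e:light}
\price\big(E(P_e)\setminus L(\{e\},y)\big)=O(Ry).
\end{equation}
Indeed, if $f$ lies on a step, then $D(f)$ contains an end of that step by Lemma~\ref{l:cells}(b). By laminarity, the sets $D(f)$ of the edges of weight less than $y$ on a step have at most two maximal members. We apply Lemma~\ref{l:price} to these.

Let $\cD(\cE',y)$ be the family of maximal sets among the shadows $D_{B(f)}$ with $f\in L(\cE',y)$. Its members are disjoint. Let $\Phi(\cE',y)$ be the sum of $h(B)$ over the blocks $B$ with $D_B\in\cD(\cE',y)$. Lemmas~\ref{l:price} and~\ref{l:units} give
\begin{equation}\label{e:heavy}
\price(L(\cE',y))\leq3\beta\,\Phi(\cE',y).
\end{equation}
Put $\Phi_0=4r(8R+9)$.

\begin{lemma}\label{l:harvest}
If $\Phi(\cE',y)\geq\Phi_0$, then some model has price at most
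\[
\price(L(\cE',2y))+O(r(R+\beta)).
\]
\end{lemma}

\begin{proof}
For each $D_B\in\cD(\cE',y)$, choose an edge of $B$ of weight at least $y$ and a path $P_e$, $e\in\cE'$, containing it. By symmetry we may assume that the members whose edge is in $T_1$ contribute at least $\Phi_0/2$, and we keep only those.

Draw an arc from $D$ to $D'\neq D$ if the path chosen for $D$ meets $D'$. A step that meets a shadow has an end in it, so all out-degrees are at most $4R+4$. The underlying graph is therefore $(8R+9)$-colourable, and some colour class contributes at least $2r$. Take a minimal subfamily of this class that contributes at least $2r$. We obtain blocks $B_1,\dots,B_p$ with shadows $D_i$, top vertices $c_i$, chosen edges $f_i$, and chosen paths $P_i$, such that
\[
2r\leq\sum_i h(B_i)<3r\qquad\text{and}\qquad V(P_j)\cap D_i=\emptyset\quad\text{for }j\neq i.
\]
Since $y/6<h(B_i)<r$, we have $2\leq p\leq18r/y$. In particular, $\rho_1$ and $\rho_2$ lie in no $D_i$. No $c_j$ lies in a $D_i$ either, because the shadows are maximal.

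Let $\Gamma$ be the union of the paths $P_i$ and the blocks $B_i$. By \eqref{e:light} and Lemmas~\ref{l:price} and~\ref{l:units},
\[
\price(\Gamma)\leq\price(L(\cE',2y))+p\cdot O(Ry)+\sum_i(2\beta h(B_i)+1).
\]
This is within the required bound, so it remains to find a model in $\Gamma$.

Let $a_i$ and $b_i$ be the first and the last vertex of $P_i$ in $B_i$. They are distinct, since $f_i$ lies between them. Let $P_i^-$ be the segment of $P_i$ from $\rho_1$ to $a_i$, and $P_i^+$ the segment from $b_i$ to $\rho_2$. Then $P_i^-$ lies in $T_1$, while $P_j^+$ lies in $T_2$ and the subtree of $T_1$ below $f_j$. For $i\neq j$ the path $P_i$ avoids $f_j$, which has an end in $D_j$. Hence $P_i^-$ and $P_j^+$ are disjoint for all $i$ and $j$. Put
\[
A_1=\bigcup_i\big(V(P_i^-)\setminus D_i\cap\{a_i\}\big),\qquad
A_2=\bigcup_i\big(V(P_i^+)\setminus D_i\cap\{b_i\}\big),
\]
meaning that the end $a_i$ or $b_i$ is left out unless it equals $c_i$. These sets are disjoint and connected in $\Gamma$, and they meet $B_i$ in at most the vertex $c_i$.

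We now distribute the vertices of $B_1,\dots,B_p$, in this order, between $A_1$ and $A_2$. When we reach $B_i$, only its vertex $c_i$ can have been assigned. Use Lemma~\ref{l:rooted} to choose a bond of $B_i$ of size at least $h(B_i)/2$ that separates
\begin{itemize}
\item $a_i$ from $b_i$, if $c_i\notin A_1\cup A_2$;
\item $c_i$ from $b_i$, if $c_i\in A_1$ (then $b_i\neq c_i$, as otherwise $c_i\in A_2$);
\item $a_i$ from $c_i$, if $c_i\in A_2$ (then $a_i\neq c_i$, for the same reason).
\end{itemize}
Add the side of the first vertex to $A_1$ and the other side to $A_2$. If $a_i\neq c_i$ then $a_i$ has a neighbour in $A_1$ along $P_i$, and if $b_i\neq c_i$ then $b_i$ has one in $A_2$. So the two sets remain disjoint and connected. At the end they are joined by at least $\sum_ih(B_i)/2\geq r$ edges of $\Gamma$.
\end{proof}

\begin{lemma}\label{l:model}
There is an absolute constant $\gamma$ such that the following holds for every $(R,N)$-pair.
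\begin{enumerate}[(i)]
\item If $N\geq r$, then $G$ has a model of price $O(rR\beta)$.
\item If $N\geq r(R\log2r)^{\gamma\log r}$, then $G$ has a model of price $O(r(R+\beta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The union of any $r$ of the paths $P_e$ contains a model. So by \eqref{e:light}, for every $\cE'\subseteq\cE$ with $|\cE'|\geq r$,
\begin{equation}\label{e:last}
\text{some model has price at most }\price(L(\cE',1))+O(rR).
\end{equation}

(i) If $\Phi(\cE,1)<\Phi_0$, use \eqref{e:heavy} and \eqref{e:last}. Otherwise let $y$ be the largest power of two with $\Phi(\cE,y)\geq\Phi_0$. Then $\price(L(\cE,2y))\leq3\beta\Phi_0$ by \eqref{e:heavy}, and Lemma~\ref{l:harvest} applies.

(ii) Start with $\cE'=\cE$, and let $y$ run through the powers of two in $[1,6r]$ in decreasing order. There are at most $5\log r$ of them, and initially $L(\cE',2y)$ is empty. If $\Phi(\cE',y)\geq\Phi_0$, we stop. Otherwise we pass to a subset $\cE''\subseteq\cE'$ with
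\begin{equation}\label{e:thin}
|\cE''|=\Omega\Big(\frac{|\cE'|}{R^2\log^4r}\Big),\qquad
\price\big(L(\cE'',y)\setminus L(\cE'',2y)\big)=O\Big(\frac{rR}{\log r}+Ry\Big),
\end{equation}
and continue with $\cE''$ in place of $\cE'$. The prices in \eqref{e:thin} add up to $O(rR)$ over all $y$. So if we stop, Lemma~\ref{l:harvest} gives the result. If we never stop, then at least $r$ edges remain at the end, provided that $\gamma$ is large enough, and \eqref{e:last} gives the result.

It remains to find $\cE''$. Call the edges of $L(\cE',y)\setminus L(\cE',2y)$ \emph{current}. The maximal sets among the $D(f)$ with $f$ current will be called \emph{labels}. They are disjoint, each has $y\leq t_2<2y$, and each lies in a member of $\cD(\cE',y)$ by Lemma~\ref{l:cells}(c). By Lemma~\ref{l:cells}(d) and Lemma~\ref{l:units}, there are at most $3\beta\Phi_0/y$ labels.

Give $e\in\cE'$ the label containing $D(f)$, where $f$ is the last current edge of $P_e$ in $T_1$. If there is no such edge, give it a dummy label. This makes at most $4\beta\Phi_0/y$ labels. Keep only the edges $e$ that carry one of the $s=\lceil r/(y\log r)\rceil$ most frequent labels. The fraction kept is at least
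\[
\min\Big\{1,\frac{r}{4\beta\Phi_0\log r}\Big\}=\Omega\Big(\frac1{R\log^2r}\Big).
\]

Let $D$ be a kept label other than the dummy. By Lemma~\ref{l:cells}(b), the inner edges of $T_1$ with an end in $D$ form a subtree $T_D$ of $T_1$. If $e$ has label $D$, then every current edge of $P_e$ in $T_1$ lies in $T_D$ or on the path of $T_1$ from $\rho_1$ to $T_D$. This path does not depend on $e$, and it is a segment of $P_e$. By Lemma~\ref{l:price} and \eqref{e:light}, the current edges in $T_1$ of all paths with label $D$ have total price $O(Ry)$. Summing over the kept labels gives $O(sRy)=O(rR/\log r+Ry)$.

Doing the same with $T_2$, reading the paths from $\rho_2$, leaves a set $\cE''$ that satisfies \eqref{e:thin}.
\end{proof}

\subsection{A lemma on progress or small blocks}

\begin{lemma}\label{l:progress}
Let $m=\ecover(G)\geq1$ and $\lambda=\log m+g(r)$. Then one of the following holds.
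\begin{enumerate}[(i)]
\item $G$ has a model of price $O(r\lambda)$.
\item There is $Z_0\subseteq E(G)$ with $|Z_0|\leq m/2$ such that $\ecover(K)=O(r\lambda)$ for every block $K$ of $G-Z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=\log2\lambda$. From $\lambda\geq g(r)$ and $\log2g(r)=O(\log\log2r)$ we get
\[
\log r\leq\sqrt\lambda\qquad\text{and}\qquad\ell\log^2r=O(\lambda).
\]
Let $R_1=C\lambda$, for a constant $C\geq2$, and let $N_1=\lceil9r(R_1\log2r)^{\gamma\log r}\rceil$. Then $\log N_1=O((\ell+\log C)\log r)$. Apply Lemma~\ref{l:pair} to $H$ with $\mu_0=18m$ and $N=N_1$. Here $J=O(\ell)$, so the depth in the first outcome is
\[
O\big(\lambda+\ell(\ell+\log C)\log r\big)=O(\lambda\log C).
\]
We fix $C$ so large that this is at most $R_1$. In the first outcome, Lemma~\ref{l:model}(ii) then gives (i).

In the second outcome, the pieces have at most $\mu_1=O(N_1\ell^3)$ edges, and $\log\mu_1=O(\ell\log r)$. Apply Lemma~\ref{l:pair} to each piece with $\mu_0=\mu_1$ and $N=9r$. Again $J=O(\ell)$. If we obtain a pair, it has depth $O(\ell\log r)$, and Lemma~\ref{l:model}(i) gives a model of price $O(r\ell\log^2r)=O(r\lambda)$.

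Otherwise, we have deleted at most $2\cdot18m/200<m/4$ edges of $H$ in total, and every coherent subgraph of the rest has $O(r\ell^3)=O(r\lambda)$ edges. Lemma~\ref{l:transfer} gives (ii).
\end{proof}

\section{From cheap models to the Erdős–Pósa property}\label{sec:ep}

The edge case will follow directly from Lemma~\ref{l:progress}. The vertex case needs two more lemmas. The first is a marking argument of the kind used in kernelization.

\begin{lemma}\label{l:critical}
Suppose that $\vcover(G)=n\geq1$ and $\vcover(G-e)<n$ for every edge $e$. Then $\ecover(G)\leq(rn)^{O(1)}$.
\end{lemma}

\begin{proof}
No vertex $v$ lies in $n+1$ models that pairwise share only $v$. Otherwise, let $e$ be an edge at $v$ in one of them. A vertex cover of $G-e$ of size $n-1$ would contain $v$, and so it would cover $G$. Similarly, no two vertices are joined by more than $r$ parallel edges.

Let $X$ be a minimum vertex cover. For $v\in X$, consider the connected subgraphs of $G-X$ that send at least $r$ edges to $v$. No $n+1$ of them are disjoint. By Proposition~\ref{p:tw}, $G-X$ has a tree decomposition with bags of size less than $2r$, and by the standard packing property of subtrees of a tree, $n$ bags meet all these subgraphs. Add these bags to $X$, for every $v\in X$. The resulting set $X'$ has at most $3rn^2$ vertices. Every component of $G-X'$ sends fewer than $r$ edges to each vertex of $X'$. For the vertices of $X'\setminus X$, this holds because $G-X$ is free.

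For each $v\in X'$, mark the components $P$ of $G-X'$ for which $G[P\cup\{v\}]$ is not free. There are at most $n$ of them. For each two vertices of $X'$, also mark $n+r$ components adjacent to both, or all such components if there are fewer.

Suppose that an edge $e$ has an end in an unmarked component $P$, and let $Y$ be a vertex cover of $G-e$ of size $n-1$. Any two neighbours of $P$ are joined through at least $r$ marked components that avoid $Y$. Hence $Y$ contains all neighbours of $P$ except at most one. Some model in $G-Y$ contains $e$. As it has no cut vertex, it lies in $G[P\cup\{v\}]$ for some $v\in X'$, and so $P$ is marked, a contradiction.

Thus only $(rn)^{O(1)}$ edges have an end in $X'$, and they form an edge cover.
\end{proof}

\begin{lemma}\label{l:vertex}
With $m$ and $\lambda$ as in Lemma~\ref{l:progress}, there are a model $M$ and a set $Y$ of $O(r\lambda)$ vertices such that no model in $G-Y$ meets $M$.
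\end{lemma}

\begin{proof}
In outcome (i) of Lemma~\ref{l:progress}, this is part of the definition of price. In outcome (ii), let $b=O(r\lambda)$ bound $\ecover$ on the blocks of $G'=G-Z_0$. Root each component of $G'$; blocks and shadows in this proof are those of $G'$. Call a block \emph{bad} if it is not free. Since $\ecover(G')\geq m/2$ and $\ecover$ is additive over blocks, the number $\nu$ of bad blocks is at least $m/(2b)$. Let $Y_0$ consist of the top vertices of the bad blocks and the ends of the edges of $Z_0$. Then $|Y_0|\leq\nu+m\leq(2b+1)\nu$.

The \emph{zone} of a bad block $K$ is obtained from $D_K$ by removing the shadows of bad blocks that it properly contains. Zones are disjoint, and the zone of $K$ contains $V(K)\setminus\{\tp(K)\}$. Choose $K$ whose zone contains at most $2b+1$ vertices of $Y_0$. Let $Y$ consist of these vertices, $\tp(K)$, and one end of each edge of a minimum edge cover of $K$.

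Every edge of $G$ that leaves the zone has an end in $Y$, and so does every edge of $Z_0$ inside it. A model in $G-Y$ that meets the zone therefore lies in the zone and in a bad block of $G'$. This block must be $K$, but $K-Y$ is free. Hence any model $M$ in $K$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $n\geq1$ and let $p=Cr(\log n+g(r))$, where $C$ is a large absolute constant. We show by induction on the number of edges that
\begin{equation}\label{e:ratio}
\xcover(G)\leq p\cdot\xpack(G)\qquad\text{whenever }\xcover(G)\leq n.
\end{equation}
We may assume that $G$ is not free.

Let $\x={\sf e}$, and apply Lemma~\ref{l:progress}. Suppose that a model $M$ has price at most $p$. Adding the corresponding set $Z$ to an edge cover of $G-E(M)$ gives an edge cover of $G$. So deleting $E(M)$ lowers $\ecover$ by at most $p$, while it lowers $\epack$ by at least one, and induction applies. In outcome (ii), we have $\ecover(G-Z_0)\geq\ecover(G)/2$, and each block contributes at most $p/2$ to the left side. Hence at least $\ecover(G)/p$ blocks contain a model, and these models are edge-disjoint.

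Let $\x={\sf v}$. If some edge can be deleted without lowering $\vcover$, we delete it and use induction. Otherwise $\log\ecover(G)=O(\log rn)$ by Lemma~\ref{l:critical}. Lemma~\ref{l:vertex} then gives a model $M$ such that deleting $V(M)$ lowers $\vcover$ by at most $p$. It lowers $\vpack$ by at least one, and induction applies again.

Now let $\xpack(G)\leq k$ and $n=\xcover(G)\geq1$. By \eqref{e:ratio}, $n\leq Crk(\log n+g(r))$. If $\log n\leq g(r)$, we are done. Otherwise $n/\log n\leq2Crk$, so $n=O(rk\log rk)$. This suffices, since $\log r\leq g(r)$.
\end{proof}

\section{The lower bound}\label{sec:lower}

As in the case of cycles~\cite{EP}, we use sparse random graphs.

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $u$ be an integer larger than a suitable absolute constant, and let $n=ru$. Let $G$ be the random graph on $n$ vertices with edge probability $50/n$.

A model with $s$ vertices has $s+r-2$ edges. The expected number of subgraphs with these numbers of vertices and edges is at most
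\[
\Big(\frac{\mathrm{e}n}{s}\Big)^s\Big(\frac{25\,\mathrm{e}s}{n}\Big)^{s+r-2}\leq2^{8s}\Big(\frac{70s}{n}\Big)^{r-2}.
\]
Let $s_0=r\log u/100$, so that $70s_0/n\leq u^{-1/2}$. The expected number of models with at most $s_0$ vertices is then at most $2u^{0.08r-(r-2)/2}\leq2u^{0.16}$. Each of the following holds with probability at least $3/4$:
\begin{itemize}
\item at most $8u^{0.16}$ models have at most $s_0$ vertices;
\item $G$ has at most $100n$ edges;
\item any two disjoint sets of at least $n/5$ vertices are joined by an edge.
\end{itemize}
The first two follow from Markov's inequality, and the third fails with probability at most $4^n\mathrm{e}^{-2n}$. Fix a graph $G$ with all three properties. Then
\[
\vpack(G)\leq\epack(G)\leq8u^{0.16}+100n/s_0\leq2\cdot10^4\,u/\log u.
\]

Suppose that $G-Y$ is free and $|Y|\leq n/10$. By Proposition~\ref{p:tw}, deleting fewer than $2r\leq n/10$ further vertices separates $G-Y$ into two sets, each containing at most two thirds of the vertices of $G-Y$. Each of them has at least $0.3n-0.1n=n/5$ vertices, contrary to the third property. Hence
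\[
\ecover(G)\geq\vcover(G)>ru/10.
\]
For $k\geq k_0$, take $u=\lfloor10^{-5}k\log k\rfloor$. Then both packing numbers are at most $k$, and both covering numbers are $\Omega(rk\log k)$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

We have determined the vertex gap and the edge gap of $\theta_r$ up to an absolute constant when $k\geq\max\{k_0,2^{g(r)}\}$, and up to a factor $O(g(r))$ for all $k\geq k_0$. The natural remaining question is whether
\[
f_{\x}(r,k)=O(rk\log(k+1))\qquad\text{for all $r\geq2$ and $k\geq1$.}
\]
Our proof loses the term $g(r)$ when the pair has too few edges for Lemma~\ref{l:model}(ii). In that case we pay one factor $\beta=O(\log r)$ for the shadows and another factor $O(\log r\log\log2r)$ for the depth of the trees. Removing these losses seems to require a single bond that collects many sparse cuts of a component at once.

We have not addressed algorithms. The proof starts from a minimum edge cover and uses largest bonds, which are hard to compute when $r$ is part of the input~\cite{Duarte}. It would be interesting to know whether the approximation algorithms of~\cite{CRST} can be given a ratio that is nearly linear in $r$.

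\end{document}
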